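# Exact results on extended states and wave-packet spreading in one-dimensional lattices with linearly varying patches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the tight-binding chain in which single sites of energy $W$ separate patches of linearly increasing size. Extended states were predicted in this chain at resonance levels, on heuristic and numerical grounds. We determine all of them. For every $W\neq0$ they occur exactly at the rational wave numbers that satisfy one explicit inequality, which also gives every critical potential strength. The resonance levels are dense in the band, but only finitely many are extended unless $W$ lies in a set of Hausdorff dimension zero. The values of $W$ with an allowed level form an open dense set of finite measure. Outside the exceptional set, the time-averaged mean square displacement is of exact order $T^{3/2}$, of exact order $T^{4/3}$, or at most a power of $\ln T$. We determine which case occurs.

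## I. INTRODUCTION

Uncorrelated disorder localizes electrons in one dimension [1], whereas periodic potentials support Bloch waves. Correlated potentials can combine the two behaviors. The random-dimer model has isolated resonance energies with extended states, and these make the mean square displacement grow as $T^{3/2}$ [2]. Rigorous bounds on this exponent were obtained in Refs. [3,4]. Transport exponents are also known for random mosaic chains [5] and for very sparse barriers of growing height [6].

Resonance states appear without randomness as well. Citrin reported extended states in quadratic superlattices [7]. Gong introduced the larger family of lattices with linearly varying patches [8], in which the patch size grows by $d$ at each step. He predicted extended states near $E^\kappa_M=-2\cos(\kappa\pi/M)$, with $M$ a multiple of $d$, provided that these energies are allowed. The prediction rests on a two-patch calculation, a heuristic extension to more patches, and numerics. It leaves open which levels are allowed, whether other energies can be extended, and how an electron spreads.

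Andronov and Fedotov studied the continuum analogue with $\delta$ barriers, and reduced the behavior of its solutions at infinity to a self-similar difference equation [9]. We have seen only the abstract of that work, and parts of our Theorem 1 may have continuum counterparts there.

Here we answer the three open questions for the whole family of Ref. [8], with proofs. Several tools come from earlier work. The trace identity of Sec. III A is of Chambers type [10] and was found for electric quantum walks by Cedzich *et al.* [11]. The growth estimates use Herman's leading-coefficient bound [12], sampling of polynomials along an orbit [13], and a Combes–Thomas argument [14]. The passage from transfer matrices to dynamics follows Damanik and Tcheremchantsev [15], and the Green-function bounds adapt ideas of Ref. [16].

## II. MODEL

Fix integers $d\ge1$ and $d_0\ge0$. The B-type sites, or barriers, are at $Z_0=0$ and $Z_j=Z_{j-1}+\ell_j$, where $\ell_j=d_0+1+(j-1)d$. With unit hopping, the semi-infinite chain has the Hamiltonian

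$$H=\sum_{n\ge0}\varepsilon_n|n\rangle\langle n|-\sum_{n\ge0}\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big).\tag{1}$$

Here $\varepsilon_n=W\ne0$ on the barriers and $\varepsilon_n=0$ elsewhere. A *solution* at energy $E$ is a sequence $(\psi_n)_{n\ge-1}$ with

$$\psi_{n+1}+\psi_{n-1}=(\varepsilon_n-E)\psi_n,\qquad n\ge0.\tag{2}$$

It is *extended* if its amplitude $R_n=(|\psi_n|^2+|\psi_{n+1}|^2)^{1/2}$ stays between two positive constants. The map $\psi_n\to(-1)^n\psi_n$ changes $(E,W)$ into $(-E,-W)$.

For $E=-2\cos\theta$ with $\sin\theta\neq0$, put

$$v=\frac{W}{2\sin\theta},\qquad L=\tfrac12\ln(1+v^2),\qquad x_j=\theta\ell_j,\qquad \alpha=d\theta .$$

Write $\psi_{Z_j+k}=f_je^{ik\theta}+g_je^{-ik\theta}$ for $0\le k\le\ell_{j+1}$, and let $\Psi_j=(f_j,g_j)^{\mathsf T}$. Matching at a barrier gives $\Psi_j=A(x_j)\Psi_{j-1}$, where

$$A(x)=\begin{pmatrix}1-iv&-iv\\ iv&1+iv\end{pmatrix}\begin{pmatrix}e^{ix}&0\\0&e^{-ix}\end{pmatrix}.\tag{3}$$

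Thus $\Psi_{j+n}=A_n(x_{j+1})\Psi_j$, with $A_n(x)=A(x+(n-1)\alpha)\cdots A(x)$. This unimodular matrix is a trigonometric polynomial in $x$ with frequencies $n,n-2,\dots,-n$. In its trace, and in its upper left entry, the coefficient of $e^{inx}$ is

$$(1-iv)^ne^{i\alpha n(n-1)/2}.\tag{4}$$

Positive constants $c,C$ may depend on $d,d_0,W$ and may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$. For real $\theta\in(0,\pi)$ and $Z_j\le n<Z_{j+1}$, we have $R_n\asymp\|\Psi_j\|$ with $\theta$-dependent constants, and $j=\sqrt{2n/d}+O(1)$.

## III. RESULTS

We first locate the extended states, then count them, and finally find their effect on a wave packet.

### A. Resonance levels

Call $E=-2\cos\theta$ a *resonance level* if $d\theta=\pi p/q$, with $p,q$ coprime and $0<p<dq$. These are the energies with rational $\theta/\pi\in(0,1)$. They coincide with the $E^\kappa_M$ of Ref. [8], with $p/q=\kappa d/M$. Define

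$$\chi=2\,\mathrm{Re}\big[(1-iv)^qe^{i\theta Z_q}\big]=2e^{qL}\cos\Phi,\qquad \Phi=\theta Z_q-q\arctan v .\tag{5}$$

The level is *allowed* if $|\chi|<2$, *marginal* if $|\chi|=2$, and *forbidden* if $|\chi|>2$.

**Theorem 1.** *For every $W\neq0$ and every real $E$, one of the following holds.*

(i) *$E$ is allowed, and every nonzero solution is extended.*

(ii) *$E$ is marginal. Up to a factor, exactly one solution is extended. All other nonzero solutions have $R_n\asymp\sqrt n$.*

(iii) *$E$ is forbidden, and no solution is extended. There are two solutions with $R_n\asymp\exp(\pm\gamma\sqrt{2n/d})$, where $\gamma=q^{-1}\mathrm{arcosh}(|\chi|/2)$.*

(iv) *$E$ is not a resonance level, and no solution is extended. If $|E|<2$, every nonzero solution has $\limsup_n|\ln R_n|/\sqrt n>0$.*

*Proof.* At a resonance level $A(x+q\alpha)=(-1)^pA(x)$. Cyclicity of the trace then gives $\mathrm{tr}A_q(x+\alpha)=(-1)^p\,\mathrm{tr}A_q(x)$. The frequency $q-2r$ can therefore occur in the trace only if $rp/q$ is an integer, that is, only for $r=0$ or $r=q$. These two coefficients are complex conjugates. Equation (4) and $x_1+\dots+x_q=\theta Z_q$ yield

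$$\mathrm{tr}A_q(x_1+y)=\chi(y):=2e^{qL}\cos(\Phi+qy).\tag{6}$$

Moreover, $\Psi_{kq}=\pm A_q(x_1)^k\Psi_0$. This proves (i) and (iii).

At a marginal level $|\cos\Phi|<1$, so $\chi'(0)\ne0$. The trace of a unimodular matrix function is stationary wherever the matrix equals $\pm1$. Hence $A_q(x_1)$ is a nontrivial Jordan block, which proves (ii). Part (iv) is proved in Appendix A. ∎

The critical potential strengths $W_c$ are the roots of $\chi=\pm2$. Table I lists three levels examined in Ref. [8]. The first entry agrees with the numerical value $W_c=5.85$ reported there.

TABLE I. Exact critical strengths for $d=5$, $d_0=2$ and $W>0$. Here $\varphi=(1+\sqrt5)/2$. Each level is allowed for $0<W<W_c$.

| Level | $q$ | $\chi$ | $W_c$ |
|---|---|---|---|
| $E^3_5$ | 1 | $\varphi-W/\varphi$ | $(5+3\sqrt5)/2=5.854\ldots$ |
| $E^5_{10}$ | 2 | $-2W$ | $1$ |
| $E^{10}_{15}$ | 3 | $2(1-W^2)$ | $\sqrt2$ |

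Call a level *nodal* if $q=1$ and $\sin\theta Z_1=0$. Then $\sin n\theta$ vanishes on every barrier, and the level is marginal for all $W$. Nodal levels exist exactly when $\gcd(d,d_0+1)>1$. At any other level, $\chi$ is a nonconstant polynomial in $W$. For $q\ge2$ this holds because the coefficients of $v^q$ and $v^{q-1}$ in Eq. (5) cannot both vanish.

### B. Number of extended levels

Let $\mathcal N(W)$ be the number of allowed levels, and let $\mathcal M=\{W\ne0:\mathcal N(W)\ge1\}$. Call $W\neq0$ *typical* if every marginal level is nodal and if, for some $\tau\ge1$,

$$|\cos\Phi|\ge q^{-\tau}\quad\text{for all but finitely many resonance levels.}\tag{7}$$

**Theorem 2.**

(a) *$\mathcal M$ is open and dense, and $\mathcal N(W)=\infty$ on a dense $G_\delta$ set.*

(b) *The nontypical $W$ form a set of Hausdorff dimension zero. For typical $W$, only finitely many energies carry an extended solution.*

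(c) *$\mathcal M$ has finite Lebesgue measure. Its part in $|W|>W_0\ge4$ has measure at most $CW_0^{-cW_0}$.*

(d) *At weak potential,*

$$\lim_{w\to0^+}\frac1w\int_w^{2w}W^4\mathcal N(W)\,\mathrm dW=\Big(6+\frac{72\ln^22}{\pi^2}\Big)d .\tag{8}$$

The proof is in Appendix B. Part (d) explains why a weak potential shows many extended levels, although their number is finite for almost every $W$.

### C. Wave-packet spreading

Start an electron at site $0$. Its time-averaged probability of being at distance at least $N$ is

$$P(N,T)=\frac2T\int_0^\infty e^{-2t/T}\sum_{n\ge N}\big|\langle n|e^{-itH}|0\rangle\big|^2\,\mathrm dt .\tag{9}$$

The moments of its position are $X_s(T)=\sum_{N\ge1}[N^s-(N-1)^s]P(N,T)$, for $s>0$. There are three regimes.

- **I.** $W\in\mathcal M$. Set $\sigma=1/2$.
- **II.** $W\notin\mathcal M$ and $\gcd(d,d_0+1)>1$. Set $\sigma=2/3$.
- **III.** $W\notin\mathcal M$ and $\gcd(d,d_0+1)=1$.

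**Theorem 3.** *The following hold for all sufficiently large $T$.*

(a) *For every $W\neq0$ in regime I or II, $P(N,T)\ge cN^{-\sigma}$ for $1\le N\le T$.*

(b) *For typical $W$ there is $B\geq2$ such that, for $(\ln T)^B\le N\le T$,*

$$P(N,T)\asymp N^{-\sigma}\ \text{ in I and II},\qquad P(N,T)\le e^{-c\ln^2T}\ \text{ in III}.\tag{10}$$

(c) *For typical $W$ in regime I or II, and $s>\sigma$,*

$$X_s(T)\asymp T^{s-\sigma}.\tag{11}$$

*For typical $W$ in all remaining cases, $X_s(T)\le C(\ln T)^{Bs}$. These constants also depend on $s$.*

In particular, $X_2\asymp T^{3/2}$ in regime I and $X_2\asymp T^{4/3}$ in regime II. The lattices $(d,d_0)=(5,2)$ and $(2,0)$ of Refs. [8] and [7] have $\gcd(d,d_0+1)=1$. For them, superdiffusion occurs on an open dense set of potential strengths. Nevertheless, the spreading is at most polylogarithmic for all $W$ outside a set of finite measure.

The picture behind the theorem is as follows. A detuning $\epsilon$ of $\theta$ from a level shifts the phase $x_j$ by $\epsilon\ell_j$. After about $1/|\epsilon|$ patches, this shift moves Eq. (6) into a gap. Only a window of width $N^{-1/2}$ can therefore reach distance $N$. This window has spectral weight of order $N^{-1/2}$ at an allowed level and $N^{-2/3}$ at a nodal level. Appendices C and D contain the proof.

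## IV. CONCLUSIONS

Equation (5) locates all extended states of the lattices with linearly varying patches, and all their transitions. Outside a zero-dimensional set of $W$, finitely many levels control the dynamics. The transport exponent $\lim_T\ln X_s/(s\ln T)$ then equals $\max(0,1-\sigma/s)$ in regimes I and II, and vanishes in regime III. In regime I this deterministic chain has the exponents of the random-dimer model.

Theorems 1 and 3(a) hold for every $W\ne0$. The dynamical upper bounds require $W$ to be typical, which excludes the critical strengths $W_c$ themselves. We have not verified condition (7) for any individual value of $W$.

## Appendix A: Nonresonant energies

Let $S_n=\max_{x\in\mathbb R}\|A_n(x)\|$. The following lemma allows complex $\theta$, which is needed in Appendix C.

**Lemma 1.** *Let $\sin\theta\ne0$. Let $p,q$ be coprime, with $|d\,\mathrm{Re}\,\theta/\pi-p/q|\le q^{-2}$ and $\ell_q|\mathrm{Im}\,\theta|\le1/(4q)$. For $1\le n\le q/15$ there is $k\le q$ such that*

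$$\|A_n(x_k)\|\ge S_n/2\ge|1-iv|^n/4 .$$

*Proof.* Modulo $\pi$, the numbers $\mathrm{Re}\,x_1,\dots,\mathrm{Re}\,x_q$ lie within $\pi/q$ of the successive points of an orbit that fills a grid of spacing $\pi/q$. So every real number is within $5/q$ of some $x_k$, modulo $\pi$. Also, $A_n(x+\pi)=\pm A_n(x)$.

Bernstein's inequality bounds the $r$th derivative of $A_n$ on the real axis by $n^rS_n$. Taylor expansion at a point where $\|A_n\|=S_n$ gives $\|A_n(x_k)\|\ge(2-e^{5n/q})S_n\ge S_n/2$. Finally, $S_n$ is at least the modulus of the coefficient (4), and $n^2|\mathrm{Im}\,\alpha|/2<\ln2$. ∎

*Proof of Theorem 1(iv).* Let $\theta/\pi\in(0,1)$ be irrational. Since $S_{n+k}\le S_nS_k$, the limit $\lambda=\lim n^{-1}\ln S_n$ exists and $S_n\ge e^{n\lambda}$. By Eq. (4), $\lambda\ge L>0$.

For unimodular matrices $G_1,G_2$ and a unit vector $\xi$,

$$\|G_2G_1\|\le\|G_2\xi\|\,\|G_1\|+\|G_2\|\,\|G_1^{-1}\xi\| .$$

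To see this, insert $1=\xi\xi^\dagger+\xi_\perp\xi_\perp^\dagger$ and use $\|\xi_\perp^\dagger G_1\|=\|G_1^{-1}\xi\|$.

Lemma 1 applies for infinitely many $q$. Take $n=\lfloor q/30\rfloor$, and choose $k\le q$ with $\|A_{2n}(x_k)\|\ge e^{2n\lambda}/2$. Splitting this product in the middle gives

$$\tfrac12e^{2n\lambda}\|\Psi_{k-1+n}\|\le S_n\big(\|\Psi_{k-1}\|+\|\Psi_{k-1+2n}\|\big).$$

As $S_n=e^{n\lambda+o(n)}$, two of the numbers $\|\Psi_0\|,\dots,\|\Psi_{2q}\|$ differ by a factor of at least $e^{cq}$. Hence $\limsup_j|\ln\|\Psi_j\||/j>0$.

For $|E|>2$, a solution is a combination of two real exponentials in each patch. Its amplitude at the center is exponentially small in $\ell_j$, relative to one of the ends. So it is not extended.

For $E=-2$, a solution is piecewise linear, and its slope jumps by $W\psi_{Z_j}$ at $Z_j$. If it is bounded, the slopes tend to zero. Then $\psi_{Z_j}\to0$, and so $\psi_n\to0$. The case $E=2$ follows by symmetry. ∎

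## Appendix B: Counting allowed levels

We prove Theorem 2. By symmetry, take $W>0$. In this appendix the constants depend only on $d$ and $d_0$.

There are fewer than $dq$ levels with a given $q$, and a level is allowed exactly when $|\cos\Phi|<e^{-qL}$. The phase $\Phi$ decreases with $W$, by at most $q\pi/2$ in total. Moreover,

$$|\partial_W\Phi|=\frac{2q\sin\theta}{4\sin^2\theta+W^2},\qquad \sin\theta\ge\frac2{dq}.\tag{B1}$$

It follows that $\{0<W\le W_0:|\cos\Phi|<\delta\}$ is covered by $q+2$ intervals of length $C(1+W_0^2)\delta$.

(a) The condition $|\chi|<2$ is open in $W$. Take $q$ odd and $p=(q-1)/2$, so that $\theta\to\pi/(2d)$ as $q\to\infty$. By Eq. (B1), $\cos\Phi$ vanishes somewhere in any given interval of $W$ once $q$ is large. So, for each $q_1$, the set of $W$ having an allowed level with $q\ge q_1$ is open and dense. Baire's theorem completes the proof.

(b) Use the covering with $\delta=q^{-\tau}$. The series $\sum_qq^{2-\tau h}$ converges for $h>3/\tau$. So the set on which (7) fails for a given $\tau$ has dimension at most $3/\tau$, and the set on which it fails for every $\tau$ has dimension zero. Nonnodal marginal levels occur for only countably many $W$.

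For typical $W$, Eq. (7) gives $|\chi|\ge2q^{-\tau}(1+W^2/4)^{q/2}>2$ for all large $q$. Now apply Theorem 1.

(c) Put $\omega=\arctan(1/v)$, so that $\sin\omega=e^{-L}$ and

$$\Phi=\pi p\Big[\frac{d_0+1}{d}+\frac{q-1}2\Big]-\frac{q\pi}2+q\omega .$$

The first two terms lie in $(\pi/2d)\mathbb Z$, and so do all zeros of the cosine. If $q\omega\le\pi/(4d)$, then

$$|\cos\Phi|\ge\sin q\omega\ge\sin\omega\ge e^{-qL},$$

and the level is not allowed. Since $\omega\le2/W$, an allowed level must have $q>\pi W/(8d)$.

For $W\ge W_0$ we have $e^{-qL}\le(2/W_0)^q$. The measure of $\mathcal M\cap[W_0,W_0+1]$ is therefore at most

$$CW_0^2\sum_{q>\pi W_0/8d}q^2(2/W_0)^q\le CW_0^{-cW_0}.$$

Summing over unit intervals proves (c).

(d) Put $W=wu$ with $1\le u\le2$, and $\xi=w^2q$. Let $w\to0$ with $(\xi,\theta)$ in a compact subset of $(0,\infty)\times(0,\pi)$. Uniformly on this set,

$$qL\to\frac{\xi u^2}{8\sin^2\theta},\qquad \partial_u\Phi=-\frac{(1+o(1))\,\xi}{2w\sin\theta}.$$

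The phase thus rotates rapidly in $u$. As a function of $u$, the indicator that the level is allowed converges weakly to $h(\xi u^2/8\sin^2\theta)$, where $h(t)=(2/\pi)\arcsin e^{-t}$.

Coprime pairs have density $6/\pi^2$. So the levels have asymptotic density $6d\pi^{-3}w^{-4}\xi$ in the $(\xi,\theta)$ plane.

It remains to control the levels outside the compact set. For small $w$ we have $L\ge w^2/9$. By Eq. (B1), $|\partial_W\Phi|$ varies by at most a factor 4 on $[w,2w]$, and it is at least $c/w$ when $q\ge1/w$. A level with $q\ge1/w$ is therefore allowed on a fraction at most $Ce^{-\xi/9}$ of this interval. The same bound is trivial for $q<1/w$. Hence the omitted levels contribute arbitrarily little when the compact set is large.

The limit in Eq. (8) is

$$\frac{6d}{\pi^3}\int_0^\pi64\sin^4\theta\,\mathrm d\theta\int_0^\infty t\,h(t)\,\mathrm dt=\frac{144d}{\pi^3}\int_0^{\pi/2}\ln^2(\sin t)\,\mathrm dt .$$

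The last integral equals $(\pi/2)(\ln^22+\pi^2/12)$. ∎

## Appendix C: Upper bound on spreading

### 1. Green functions

For $z=E+i/T$ with $T\ge1$, define

$$u_n=\langle n|(H-z)^{-1}|0\rangle,\qquad F(N)=\sum_{n\ge N}|u_n|^2,\qquad m(z)=u_0=\int\frac{\mathrm d\mu(E')}{E'-z}.$$

Here $\mu$ is the spectral measure of $|0\rangle$. With $u_{-1}=1$, the sequence $u$ solves Eq. (2) at energy $z$. Parseval's identity and Eq. (2) give

$$P(N,T)=\frac1{\pi T}\int F(N)\,\mathrm dE,\qquad F(N)=T\,\mathrm{Im}(u_N\bar u_{N-1}).\tag{C1}$$

In particular, $F(0)=T\,\mathrm{Im}\,m$. Also $F(N+1)\le F(N)\le\frac T2[F(N-1)-F(N+1)]$, so

$$P(N+2k,T)\le(1+2/T)^{-k}P(N,T).\tag{C2}$$

Let $\mathcal T_n(z)$ be the matrix taking $(\psi_0,\psi_{-1})$ to $(\psi_n,\psi_{n-1})$. Let $D$ be the solution with $D_{-1}=0$ and $D_0=1$. For $k\le n$ we have $\langle n|(H-z)^{-1}|k\rangle=D_ku_n$. Hence $|D_k|^2F(N)\le T^2$ for $k\le N$.

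The columns of $\mathcal T_n$ are formed from $D$ and $u-u_0D$, and $|u_n|\le T$. So $\|\mathcal T_n\|\le4T\max_{k\le N}|D_k|$ for $n\le N$, and

$$F(N)\le16T^4\Big/\max_{n\le N}\|\mathcal T_n(z)\|^2 .\tag{C3}$$

For $|E|\ge2\|H\|$, the Neumann series gives $F(N)\le4^{1-N}/E^2$.

We also use the equation obtained by eliminating the patch sites from Eq. (2):

$$\frac{\psi_{Z_{j-1}}-\psi_{Z_j}\cos x_j}{\sin x_j}+\frac{\psi_{Z_{j+1}}-\psi_{Z_j}\cos x_{j+1}}{\sin x_{j+1}}=2v\,\psi_{Z_j}.\tag{C4}$$

### 2. Stability of gaps

**Lemma 2.** *Let $\theta_0$ be a resonance level, and suppose that its function (6) has modulus greater than 2 on $[y-\Delta,y+\Delta]$, where $0<\Delta\le1$. Let $j_0>K\ge2$. Let $\theta=\theta_0+\epsilon$ be complex, with $\sin\theta\neq0$, and assume that*

$$|\epsilon|\le c_0\Delta,\qquad |\epsilon\ell_j-y|\le c_0\Delta\quad\text{for }|j-j_0|\le K .$$

*Then every solution at $\theta$ satisfies*

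$$\max_{|j-j_0|\le K}\|\Psi_{j-1}\|^2\ge cK^{-1}e^{c\Delta^2K}\|\Psi_{j_0-1}\|^2 .$$

*The positive constants $c_0$ and $c$ depend only on $W$.*

*Proof.* Put $\Xi_j=(a_j,b_j)=(f_{j-1},e^{-ix_j}g_{j-1})$. Equation (3) is equivalent to

$$\begin{pmatrix}a_{j+1}\\b_j\end{pmatrix}=\begin{pmatrix}\mathsf t&\mathsf t-1\\ \mathsf t-1&\mathsf t\end{pmatrix}\begin{pmatrix}e^{ix_j}a_j\\e^{ix_{j+1}}b_{j+1}\end{pmatrix},\qquad \mathsf t=\frac{2\sin\theta}{2\sin\theta+iW}.$$

Write this as $\Xi=U\Xi$. The operator $U$ couples only neighboring $j$.

Let $U_0$ be the same operator at $\theta_0$, with $\ell_j$ extended linearly to all $j\in\mathbb Z$. It is unitary and periodic. If $e^{-iy'}$ is in its spectrum, Floquet theory gives a bounded nonzero solution of the recursion (3) with phases $x_j+y'$. This forces $|\chi(y')|\le2$. Therefore

$$\|(1-e^{iy}U_0)\xi\|\ge2\sin(\Delta/2)\,\|\xi\|$$

for all square-summable $\xi$.

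The function $\mathsf t(\theta)$ is Lipschitz in a fixed complex neighborhood of $[0,\pi]$. For small $c_0$ we thus get $\|(1-U)\xi\|\ge\Delta\|\xi\|/2$ whenever $\xi$ is supported in $|j-j_0|\le K$.

Let $w_r=\sum_{|j-j_0|\le r}\|\Xi_j\|^2$. For $1\le r<K$, take $\xi$ to be the restriction of $\Xi$ to $|j-j_0|\le r$. Then $(1-U)\xi$ is supported at distances $r$ and $r+1$ from $j_0$, and its squared norm is at most $C(w_{r+1}-w_{r-1})$. Hence $w_{r+1}\ge(1+c\Delta^2)w_{r-1}$. Iterate this inequality and use $\|\Xi_j\|\asymp\|\Psi_{j-1}\|$. ∎

### 3. Growth away from the extended levels

Let $W$ be typical, and let $\mathcal A$ be the finite set of allowed and nodal levels. Put $\Lambda=\ln T$ and $\nu=6\tau+10$.

**Lemma 3.** *Let $T$ be large and $\Lambda^\nu\le J\le\sqrt{2T}$. If $|E-E_0|\ge20/J$ for all $E_0\in\mathcal A$, then*

$$\max_{n\le Z_J}\|\mathcal T_n(E+i/T)\|\ge e^{c\Lambda^2}.$$

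*Proof.* Since $\|\mathcal T_n^{-1}\|=\|\mathcal T_n\|$, it suffices to find a solution whose amplitudes at two sites below $Z_J$ differ by a factor $e^{c\Lambda^2}$. Write $E+i/T=-2\cos\theta$ and $\theta=\theta'+i\theta''$, with $0<\theta'<\pi$ and $\theta''>0$. Then $2\sin\theta'\sinh\theta''=1/T$.

*Case 1: $\theta''\ge\Lambda^{-3}$.* Consider one patch with $j\approx\Lambda^5+2$. Across it, the wave $e^{-in\theta}$ grows by at least $e^{\Lambda^2}$.

*Case 2: $\theta''<\Lambda^{-3}$, and $\theta'$ is within $\Lambda^{-3}$ of $0$ or $\pi$.* By symmetry, assume $|\theta|\le2\Lambda^{-3}$. For $\Lambda^2\le j\le4\Lambda^2$ we have $|x_j|\le1$ and $|v\sin x_j|\ge c\Lambda^2$. Equation (C4) gives

$$|\psi_{Z_j}|\le e^{-1}\max\big(|\psi_{Z_{j-1}}|,|\psi_{Z_{j+1}}|\big).$$

Start with $(\psi_{Z_j},\psi_{Z_j+1})=(1,0)$ at $j=\lceil2\Lambda^2\rceil$. Iteration gives growth by $e^{c\Lambda^2}$.

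In the remaining cases $\Lambda^{-3}\le\theta'\le\pi-\Lambda^{-3}$, so $\theta''\le C\Lambda^3/T$. The amplitudes $R_{Z_j}$ and $\|\Psi_j\|$ then agree up to a factor $C\Lambda^3$, and it suffices to study $\Psi_j$.

Put $q_0=\lfloor\Lambda^{\nu-1}\rfloor$. Dirichlet's theorem gives coprime $p,q$ with $q\le q_0$ and $|d\theta'/\pi-p/q|\le1/(qq_0)$. Then $\theta_0=\pi p/(dq)$ lies in $(0,\pi)$, and $\epsilon=\theta-\theta_0$ satisfies $|\epsilon|\le4/q_0$.

*Case 3: $q\ge\Lambda^2$.* Here $|1-iv|\ge(1-o(1))(1+W^2/4)^{1/2}$. Lemma 1 with $n=\lfloor q/15\rfloor$ gives growth by $e^{cq}$ within the first $2q_0<J$ patches.

*Case 4: $q<\Lambda^2$ and $\theta_0$ is forbidden.* For all but finitely many such levels, Eq. (7) gives

$$|\cos(\Phi+qy)|\ge q^{-\tau}/2>e^{-qL}\qquad\text{for }|y|\le q^{-\tau-1}/2 .$$

Each remaining forbidden level has a gap of fixed width around $y=0$. So we may take $y=0$ and $\Delta=c\Lambda^{-2\tau-2}$ in Lemma 2. Choose $K=\lceil\Lambda^{4\tau+6}\rceil$ and $j_0=K+1$. The hypotheses hold because $|\epsilon|\ell_{2K+1}\le C\Lambda^{-2\tau-3}$. The growth exponent is $\Delta^2K\ge c\Lambda^2$.

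*Case 5: $\theta_0$ belongs to $\mathcal A$.* The function $\chi(y)$ has amplitude greater than 2, and $|\chi(y)|$ has period $\pi/q$. Choose $y$ with the sign of $\mathrm{Re}\,\epsilon$ and with $1\le|y|\le1+\pi$, at which $|\chi(y)|$ is maximal. There is a gap of fixed half-width $\Delta$ around it, since $\mathcal A$ is finite.

The hypothesis on $E$ gives $|\mathrm{Re}\,\epsilon|\ge9/J$. Choose $j_0$ with $|\ell_{j_0}\mathrm{Re}\,\epsilon-y|\le d\,|\mathrm{Re}\,\epsilon|$. Then $cq_0\le j_0\le J/2$. Take $K=\lceil\Lambda^3\rceil$. For $|j-j_0|\le K$,

$$|\epsilon\ell_j-y|\le CK/q_0+CJ\Lambda^3/T,$$

which tends to zero. Lemma 2 gives growth by $e^{c\Lambda^3}$.

For typical $W$, every level is forbidden or belongs to $\mathcal A$. The five cases are therefore exhaustive. ∎

### 4. The resulting bound

Away from $\mathcal A$, use Eq. (C3) and Lemma 3, or the Neumann bound if $|E|\ge2\|H\|$. Near $\mathcal A$, use $F(N)\le T\,\mathrm{Im}\,m$. Poisson's formula gives

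$$\int_{|E-E_0|\le\delta}\mathrm{Im}\,m(E+i/T)\,\mathrm dE\le2\pi\delta\,\mathrm{Im}\,m(E_0+i\delta+i/T).$$

For $\Lambda^\nu\le J\le\sqrt{2T}$ we obtain

$$P(Z_J,T)\le e^{-c\Lambda^2}+\frac CJ\sum_{E_0\in\mathcal A}\mathrm{Im}\,m\Big(E_0+\frac{20i}J+\frac iT\Big).\tag{C5}$$

## Appendix D: Contribution of the extended levels

Sections 1–3 of this appendix hold for every $W\ne0$.

### 1. Two elementary estimates

Let $I_\delta=[E_0-\delta,E_0+\delta]$ and $0\le\rho<1$. We claim that, for small $\eta$ and $\delta$,

$$\mathrm{Im}\,m(E_0+i\eta)\asymp\eta^\rho\quad\Longrightarrow\quad\mu(I_\delta)\asymp\delta^{1+\rho}.\tag{D1}$$

The upper bound follows from $\mu(I_\delta)\le2\delta\,\mathrm{Im}\,m(E_0+i\delta)$. It extends to all $\delta$ because $\mu$ is a probability measure. Summing it over dyadic shells outside $I_\delta$ gives

$$c(\delta/K)^\rho\le\mathrm{Im}\,m(E_0+i\delta/K)\le K\mu(I_\delta)/\delta+C\delta^\rho/K .$$

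A large fixed $K$ yields the lower bound.

Next, suppose that $F(N)\ge cF(0)$ for all $E$ within $1/T$ of an interval $I$. Integrating the Poisson kernel in Eq. (C1) gives

$$P(N,T)\ge c\,\mu(I).\tag{D2}$$

### 2. Allowed levels

Let $E_0=-2\cos\theta_0$ be allowed. We claim that there is $\delta_0>0$ such that, for large $N$,

$$\max_{n\le N}\|\mathcal T_n(z)\|\le C\quad\text{if}\quad|\mathrm{Re}\,z-E_0|\le\delta_0N^{-1/2},\quad0\le\mathrm{Im}\,z\le2/N .\tag{D3}$$

Put $\epsilon=\theta-\theta_0$, and group the patches into blocks of $q$. Only $K\le C\sqrt N$ blocks are needed. We have $K|\epsilon|\le C\delta_0+o(1)$ and $|\mathrm{Im}\,\epsilon|\le C/N$.

Since $x_{j+kq}=x_j+k\pi p+kqd\epsilon$, the matrix of block $k$ is $\pm G(k\epsilon,\epsilon)$. The function $G$ is unimodular and analytic near $(0,0)$, and its trace is real for real arguments. Also $|\mathrm{tr}\,G(0,0)|<2$. Near the origin we can therefore write

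$$G=V\,\mathrm{diag}(e^{i\kappa},e^{-i\kappa})\,V^{-1},$$

where $V$ and $\kappa$ are analytic and $\kappa$ is real for real arguments.

In block $k$ we have $|\mathrm{Im}\,\kappa|\le C(k+1)/N$. Between consecutive blocks, $\|V_{k+1}^{-1}V_k\|\le1+C|\epsilon|$. The product of the blocks thus has norm at most $C\exp(CK^2/N+CK|\epsilon|)\le C$. An incomplete block or patch costs a bounded factor. This proves Eq. (D3).

Under the conditions of Eq. (D3), $|u_n|^2+|u_{n-1}|^2\asymp1+|m|^2$ for $0\le n\le N$. Take $z=E_0+i\eta$ and $N=\lfloor1/\eta\rfloor$. Then $\mathrm{Im}\,m=\eta F(0)\ge c(1+|m|^2)$, so

$$\mathrm{Im}\,m(E_0+i\eta)\asymp1 .\tag{D4}$$

Now let $N\le T$ be large, and apply Eq. (D3) with $2N$ in place of $N$. For $|E-E_0|\le\delta_0(2N)^{-1/2}$,

$$F(0)-F(N)\le CN(1+|m|^2)\le CF(N).$$

Equations (D1), (D2) and (D4) give $P(N,T)\ge cN^{-1/2}$.

### 3. Nodal levels

Let $E_0$ be nodal, so that $\theta_0\ell_j\in\pi\mathbb Z$ for all $j$. By symmetry take $W>0$, and let $v_0=W/(2\sin\theta_0)$. For $\epsilon=\theta-\theta_0\ne0$, define

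$$y_j=\epsilon\ell_j,\qquad \phi_j=\cos(\theta_0Z_j)\,\psi_{Z_j},\qquad \varpi_j=\frac{\phi_j-\phi_{j-1}}{\sin y_j}.$$

We use these variables only where $|y_j|\le1$. Equation (C4) becomes

$$\phi_j=\phi_{j-1}+\varpi_j\sin y_j,\qquad \varpi_{j+1}=\varpi_j+\beta_j\phi_j,\tag{D5}$$

with $\beta_j=2v-\tan(y_j/2)-\tan(y_{j+1}/2)$. Inside patch $j$,

$$\pm\psi_{Z_{j-1}+k}=\phi_{j-1}\cos k\theta+\big[\varpi_j+\phi_{j-1}\tan(y_j/2)\big]\sin k\theta .$$

Thus $R_n^2\asymp|\phi_j|^2+|\varpi_j|^2$ throughout that patch. The initial data are $\phi_0=\psi_0$ and $\varpi_1=-\psi_{-1}/\sin\theta+O(|\psi_0|)$.

*Spectral weight.* Take $z=E_0+i\eta$ and $\psi=u$. Put $K=\lfloor\delta\eta^{-1/3}\rfloor$, with $\delta$ small and fixed, and let $Y=|\varpi_1|+K|\phi_0|$. For small $\eta$, the initial data give $Y\ge c(1+K|m|)$. Summing Eq. (D5) over $j\le K$ gives

$$\max|\varpi_j-\varpi_1|\le CK\max|\phi_j|,\qquad \max|\phi_j-\phi_0|\le C\eta K^2\max|\varpi_j| .$$

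Since $\eta K^3\le\delta^3$, these imply $|\phi_j-\phi_0|\le C\delta^3Y/K$. With $\beta_j=2v_0+O(\eta K)$, we obtain

$$\varpi_j=\varpi_1+2v_0(j-1)\phi_0+O(\delta^3Y).$$

The linear part has mean square at least $cY^2$ over $K/2\le j\le K$. Each of these patches has at least $K/2$ sites, so $F(0)\ge cK^2Y^2$ for small $\delta$. Hence $\mathrm{Im}\,m\ge c(\eta^{1/3}+\eta^{-1/3}|m|^2)$. As $\mathrm{Im}\,m\le|m|$, this gives

$$\mathrm{Im}\,m(E_0+i\eta)\asymp\eta^{1/3},\qquad \mu(I_\delta)\asymp\delta^{4/3}.\tag{D6}$$

*The weight lies below $E_0$.* Take a real $E\in(E_0,E_0+\delta]$, with $\delta$ small, and let $\psi=D$. For $j\le K=\lfloor c/\delta\rfloor$ we have $\sin y_j>0$ and $\beta_j\ge v_0$. Initially $\phi_0=1$ and $|\varpi_1|\le C$. After a fixed number of steps of Eq. (D5), $\phi_j\ge1/2$ and $\varpi_j\ge0$. From then on both quantities increase, so $\varpi_K\ge cK$.

Thus $D_n^2+D_{n+1}^2\ge c\delta^{-2}$ at $n=Z_{K-1}$, throughout the energy interval. Since $D_n(H)|0\rangle=|n\rangle$, we have $\int D_n^2\,\mathrm d\mu=1$. It follows that $\mu((E_0,E_0+\delta])\le C\delta^2$.

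Combine this with Eq. (D6). For any small fixed $\delta_0$ there is $\delta_1\in(0,\delta_0)$ such that, for large $J$,

$$\mu(I)\ge cJ^{-4/3},\qquad I=[E_0-\delta_0/J,\;E_0-\delta_1/J].\tag{D7}$$

*Spreading below $E_0$.* Let $J^2\le CT$, let $E$ be within $1/T$ of $I$, and take $\psi=u$. Then $-\mathrm{Re}\,\epsilon\asymp1/J$ and $|\mathrm{Im}\,\epsilon|\le C/T$.

Let $h_j$ and $\beta_j^0$ be the values of $-\sin y_j$ and $\beta_j$ at $\mathrm{Re}\,\epsilon$. For small $\delta_0$ and $j\le2J+1$, we have $h_j\asymp j/J$, $\beta^0_j\asymp1$ and $h_j\beta^0_j\le1$. Both sequences change by $O(1/J)$ per step, and $h_j$ increases. Define

$$Q_j=\beta_j^0|\phi_j|^2+h_j|\varpi_j|^2+h_j\beta^0_j\,\mathrm{Re}(\bar\varpi_j\phi_j)\asymp|\phi_j|^2+h_j|\varpi_j|^2 .$$

If $\epsilon$ is real, Eq. (D5) gives the identity

$$Q_{j+1}-Q_j=(h_{j+1}-h_j)\,\mathrm{Re}(\bar\varpi_j\varpi_{j+1})+(\beta^0_{j+1}-\beta^0_j)\,\mathrm{Re}(\bar\phi_j\phi_{j+1}).$$

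Here $\mathrm{Re}(\bar\varpi_j\varpi_{j+1})\ge-(\beta^0_j)^2|\phi_j|^2/4\ge-CQ_j$ and $|\phi_j\phi_{j+1}|\le CQ_j$. Therefore $Q_{j+1}\ge(1-C/J)Q_j$.

The imaginary part of $\epsilon$ changes the one-step matrix by $O(j/T)$. This changes $\sqrt{Q_{j+1}}$ by at most $C(j/T)\sqrt{Q_j/h_j}\le(C/J)\sqrt{Q_j}$. So the last inequality persists, and $Q_j\le CQ_k$ for $j\le k\le2J$.

A patch with $j\le J$ contributes at most $CjQ_j/h_j\le CJQ_J$ to $\sum_nR_n^2$. A patch with $J<k\le2J$ contributes at least $cJQ_J$. Hence $F(Z_J)\ge cF(0)$. Equations (D2) and (D7) give $P(Z_J,T)\ge cJ^{-4/3}$.

### 4. Proof of Theorem 3

We have $Z_J\asymp J^2$ and $Z_J\ge J^2/2$, and $P(N,T)$ is nonincreasing in $N$. Sections 2 and 3 of this appendix therefore prove (a).

For (b), take $B=2\nu+1$, and use Eq. (C5) with the largest $J$ such that $Z_J\le N$. By Eqs. (D4) and (D6), an allowed level contributes at most $CN^{-1/2}$, and a nodal level at most $CN^{-2/3}$. In regime III the set $\mathcal A$ is empty.

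For (c), split the sum defining $X_s$ into three ranges. Use $P\le1$ for $N<(\ln T)^B$, Eq. (10) for $(\ln T)^B\le N\le T$, and Eq. (C2) for $N>T$. The lower bound in Eq. (11) follows from (a). ∎
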